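\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\Gt}{\Gamma_{\mathrm{top}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\tz}{\tilde z}
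\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Structure of the free boundary for parabolic almost minimizers]{The structure of the free boundary for almost minimizers of the parabolic Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the free boundary, at all points of finite vanishing order, for even almost minimizers of the parabolic Signorini problem in $\R^n\times\R$ with gauge $Cr^\al$ and H\"older coefficients. It has locally finite $n$-dimensional parabolic Minkowski content. Outside a set of parabolic dimension at most $n-1$, the blowup is unique and two-dimensional, and the free boundary lies on countably many graphs of class $H^{1+\al/2,1/2+\al/4}$. Conversely, every such graph is locally a free boundary. We also prove uniqueness of blowups and a structure theorem on the whole singular set. No Gaussian-weighted almost minimality is assumed, and no epiperimetric inequality is used.
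\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Solutions of the parabolic Signorini problem}
Let $n\ge2$, write $x=(x',x_n)\in\R^n$, and set $Q_r=B_r\times(-r^2,0]$, $\Pi=\{x_n=0\}\subset\R^n\times\R$ and $Q_r'=Q_r\cap\Pi$. A function $v$, even in $x_n$, solves the \emph{parabolic Signorini problem} with zero obstacle if
\begin{equation}\label{eq:sig}
\Delta v-\pa_tv=0\ \text{ off }\Pi,\qquad v\ge0,\quad \pa_nv\le0,\quad v\,\pa_nv=0\ \text{ on }\Pi,
\end{equation}
where $\pa_n$ is taken from the side $x_n>0$. Its \emph{free boundary} $\Ga(v)$ is the boundary of $\{v=0\}\cap Q_1'$ relative to $Q_1'$. In the parabolic metric $\Pi$ has dimension $n+1$, so the expected dimension of $\Ga(v)$ is $n$.

Danielli, Garofalo, Petrosyan and To \cite{DGPT} classified free boundary points by their frequency and described two classes of them: the \emph{regular} points, of frequency $3/2$, and the \emph{singular} points, of even frequency. Shi \cite{Shi} treated these by epiperimetric inequalities. Recently Arya and Shi \cite{AS} extended the theory of the singular set to coefficients in $W^{1,1}_p$, $p>n+2$. Carducci, Colombo and Torres-Latorre \cite{CCT} proved uniqueness of blowups at odd frequencies, and analyzed the whole free boundary of solutions that increase in time, whose frequencies do not exceed $3$.

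In general there are infinitely many other frequencies, and the homogeneous solutions are not classified. For time-independent solutions, Focardi and Spadaro \cite{FoS} nevertheless showed that the whole free boundary is rectifiable with locally finite Minkowski content, using the method of Naber and Valtorta \cite{NV}. Franceschini and Serra \cite{FrS} obtained an expansion beyond the blowup outside a set of dimension $n-3$. We prove theorems of both kinds for the parabolic problem, and for functions that need not solve any equation.

\subsection{Almost minimizers}
Fix $0<\al<1$ and a gauge $\eta(r)=C_*r^\al$. Let $A$ be a symmetric, uniformly elliptic matrix function of class $H^{\al/2,\al/4}$ on $Q_1'$, which has $e_n$ as an eigenvector at every point. For $z=(x_0,t_0)\in Q_1'$ put $T_z=A(z)^{1/2}$ and
$$
u_z(x,t)=u(x_0+T_zx,\,t_0+t).
$$
The reader may take $A=I$, in which case $u_z$ is a translate of $u$.

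\begin{definition}\label{def:am}
An \emph{almost minimizer} is a locally H\"older continuous function $u\in W^{1,1}_2(Q_1)$, even in $x_n$ and nonnegative on $Q_1'$, such that
\begin{equation}\label{eq:am}
\int_{Q_r}(1-\eta(r))|\D u_z|^2+2\pa_tu_z\,(u_z-v)\le(1+\eta(r))\int_{Q_r}|\D v|^2
\end{equation}
whenever $z\in Q_1'$, $r$ is smaller than a fixed constant, $u_z$ is defined on $\overline{Q_r}$, $v-u_z\in L^2(-r^2,0;W^{1,2}_0(B_r))$ and $v\ge0$ on $Q_r'$.
\end{definition}

For $A=I$ this class contains the even unweighted almost minimizers of Jeon and Petrosyan \cite{JP23,JP24}, whose H\"older continuity is proved in \cite{JP23}. For general $A$ it contains even solutions of the Signorini problem with H\"older coefficients; see Example~\ref{ex:var}.

In \cite{JP24}, Jeon and Petrosyan impose a second almost minimality condition, with Gaussian weights on infinite strips. Under both conditions they prove Weiss- and Almgren-type formulas, and show that the regular set is a graph with H\"older continuous spatial gradient. Their earlier paper \cite{JP21} treats the regular and singular sets in the time-independent case. Here we assume only \eqref{eq:am}, and we consider all frequencies.

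\subsection{Main results}
Throughout, $u$ is an almost minimizer and $\Ga=\Ga(u)$. Let $\|w\|_r^2$ denote the average of $w^2$ over $Q_r$, and set
$$
H(z,r)=\|u_z\|_r,\qquad \ka(z)=\liminf_{r\to0}\frac{\log H(z,r)}{\log r},\qquad \Ga_*=\{z\in\Ga:\ka(z)<\infty\}.
$$
Balls, dimensions and homogeneities are parabolic. Our first result supplies frequencies and blowups.

\begin{maintheorem}[Frequency]\label{A}
The set $\Ga_*$ is relatively open in $\Ga$, and $\ka$ is upper semicontinuous on it. At $z\in\Ga_*$ the lower limit defining $\ka(z)$ is a limit, and $\ka(z)=3/2$ or $\ka(z)\ge2$. As $r\to0$, the rescalings $u_z(rx,r^2t)/H(z,r)$ converge along subsequences to nonzero $\ka(z)$-homogeneous solutions of \eqref{eq:sig}.
\end{maintheorem}

The next two theorems are the central results of the paper.

\begin{maintheorem}[Minkowski content]\label{B}
For every compact $K\subset\Ga_*$ there is $C$ such that $K$ can be covered by $Cr^{-n}$ balls of radius $r$, for all $0<r<1$. In particular $K$ has finite $n$-dimensional parabolic Hausdorff measure, and $\mathcal H^{n-2}(K\cap\{t=t_0\})<\infty$ for a.e.\ $t_0$.
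\end{maintheorem}

Let $\cL=\{2m-\frac12,\,2m,\,2m+1:m\ge1\}$. Define $\vp_\la(x_1,x_n)$ to be $-\operatorname{Im}(x_1+i|x_n|)^\la$ for odd $\la\in\cL$, and $\operatorname{Re}(x_1+i|x_n|)^\la$ for the other $\la\in\cL$. The \emph{two-dimensional solutions} of degree $\la$ are
$$
\cC_\la=\{c\,\vp_\la(x'\cdot\nu,x_n):c\ge0,\ \nu\in\R^{n-1},\ |\nu|=1\}.
$$
For $\la\notin\cL$ put $\cC_\la=\{0\}$. An \emph{$\al$-graph} is a set which, after a rotation of $\R^{n-1}$, has the form $\{x_1=g(x'',t),\ x_n=0\}$, where $x'=(x_1,x'')$ and $g\in H^{1+\al/2,1/2+\al/4}$.

\begin{maintheorem}[Structure of the free boundary]\label{C}
Let $\Gt$ be the set of $z\in\Ga_*$ for which there are $\la\in\cL$ and $\vp_z\in\cC_\la\setminus\{0\}$ with
$$
\|u_z-\vp_z\|_r=O(r^{\la+\al/2})\quad\text{as }r\to0.
$$
Then $\Ga_*\setminus\Gt$ has Hausdorff dimension at most $n-1$, and $\Gt$ is contained in countably many $\al$-graphs.
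\end{maintheorem}

The class of graphs in Theorem~\ref{C} is exactly the one that occurs.

\begin{maintheorem}[Converse]\label{Dm}
Let $A=I$, and let $\la=2m$ or $\la=2m+3/2$ with $m\ge1$. Every $\al$-graph through the origin is, in a small cylinder $Q_\rho$, the free boundary of an almost minimizer with gauge $Cr^\al$, for which $\Ga=\Gt$ and $\ka\equiv\la$ on $\Ga$.
\end{maintheorem}

The number $n-1$ is also sharp: the solution $-t-x_n^2/2$ has $\Ga=Q_1'\cap\{t=0\}$ and $\Gt=\emptyset$. Points of infinite order must be excluded, even for solutions. Indeed, let $g\ge0$ be a Gevrey function of order less than $2$ whose zero set is nowhere dense and has positive measure in $(-1,0)$. Then Tychonoff's series $\sum_jg^{(j)}(t)x_n^{2j}/(2j)!$ solves \eqref{eq:sig}, and its free boundary has positive measure in $\Pi$.

At even frequencies we can treat every point. Let $\Sigma_{2m}=\{z\in\Ga_*:\ka(z)=2m\}$.

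\begin{maintheorem}[Singular set]\label{E}
For each $z\in\Sigma_{2m}$ there is a nonzero even caloric polynomial $p_z$, homogeneous of degree $2m$ and nonnegative on $\Pi$, with $\|u_z-p_z\|_r=o(r^{2m})$. It depends continuously on $z\in\Sigma_{2m}$. Let $\Sigma_{2m}^d$ be the set where $\{\xi\in\R^{n-1}:\xi\cdot\D p_z\equiv0\}$ has dimension $d$. For $d\le n-2$, this set lies in countably many rotated graphs
$$
(x_{d+1},\dots,x_{n-1})=g(x_1,\dots,x_d,t)
$$
with $g$ and its spatial gradient continuous. The set $\Sigma^{n-1}_{2m}$ lies in countably many $C^1$ graphs $t=g(x')$.
\end{maintheorem}

This extends the structure theorem of \cite{DGPT}, and the zero obstacle case of \cite{AS}, to almost minimizers with H\"older coefficients. We do not prove uniqueness of blowups at the remaining points of $\Ga_*\setminus\Gt$. That question is delicate already for time-independent solutions; see \cite{SY}.

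The proof rests on a maximum principle in the scale variable for the distance from $u_z$ to $\cC_\la$. While the frequency is nearly constant, it forces this distance to pass through at most three phases: decay, a neutral phase, and growth. In the first and last phases the free boundary is flat with an almost fixed normal. In the neutral phase it behaves like a set of dimension $n-1$. Each point has boundedly many phases, so an elementary covering argument replaces the Reifenberg theorem used in \cite{NV,FoS}.

Several ideas are borrowed. The splitting into decaying, neutral and growing modes, and the role of nearby points of equal frequency, come from Simon \cite{Si83,Si93}; see also \cite{KW}. Dimension reduction on second blowups is used in \cite{FiS,FrS}. Lipschitz regularization of a stopping scale goes back to David and Semmes \cite{DS}. The proof of Theorem~\ref{E} adapts the Monneau-type argument of \cite{GP,DGPT}.

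\subsubsection{Proofs of Theorems~\ref{A}--\ref{E}}
The main theorems are obtained as follows.
\begin{enumerate}[label=$\circ$]
\item Theorem~\ref{A} combines Theorem~\ref{thm:freq} with Lemmas~\ref{lem:blow} and~\ref{lem:min}.
\item Theorem~\ref{B} follows from Theorem~\ref{thm:mink} by compactness of $K$, and its last assertion from Fatou's lemma.
\item Theorem~\ref{C} combines Theorems~\ref{thm:dim} and~\ref{thm:graphs}.
\item Theorem~\ref{Dm} is Example~\ref{ex:graph}, and Theorem~\ref{E} is proved in Section~\ref{sec:sing}.
\end{enumerate}

\section{Notation and Preliminaries}

\subsection{Notation}
We write
$$
\be=\al/2,\qquad \|(x,t)\|=\max\{|x|,|t|^{1/2}\},\qquad \de_r(x,t)=(rx,r^2t).
$$
The space $W^{1,1}_2$ consists of functions with $u,\D u,\pa_tu\in L^2$, and $H^{l,l/2}$ are the parabolic H\"older spaces. The distance induced by $\|\cdot\|_r$ is $\dist_r$. With $G(x,t)=(-4\pi t)^{-n/2}e^{|x|^2/4t}$, let
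$$
\langle f,g\rangle_G=\int_{-1}^{-1/4}\!\!\int_{\R^n}fg\,G\,dxdt,\qquad |f|_G^2=\langle f,f\rangle_G .
$$
We write $a\approx b$ if $a/b$ lies between two positive constants. If $z=(x,t)$ and $\tz=(\tilde x,\tilde t)$ are points of $Q_1'$ with $\|z-\tz\|\le2r$, then
\begin{equation}\label{eq:two}
u_{\tz}\circ\de_r=(u_z\circ\de_r)(\zeta+B\,\cdot),\qquad \zeta=\de_{1/r}\big(T_z^{-1}(\tilde x-x),\tilde t-t\big),
\end{equation}
where $B=T_z^{-1}T_{\tz}=I+O(r^\be)$ acts on the space variables.

\subsection{Preliminaries}
A \emph{solution} is an even solution of \eqref{eq:sig}, and it is \emph{ancient} if it is defined on $\R^n\times(-\infty,0]$. We use the following known facts.
\begin{enumerate}[label=(S\arabic*)]
\item Solutions and their spatial gradients satisfy interior H\"older estimates up to $\Pi$ from either side, in terms of the $L^2$ norm \cite{AU}, \cite[Chapter 3]{DGPT}. Thus an $L^2$-bounded sequence of solutions converges along a subsequence to a solution, locally uniformly and together with the one-sided gradients.
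\item If $v_1,v_2$ are solutions, then $|v_1-v_2|$ is subcaloric. In particular it is locally bounded by its $L^2$ norm, and solutions of polynomial growth that agree at one time agree afterwards.
\item For a solution of polynomial growth in a strip, $I(r)=\int(v^2G)(x,-r^2)\,dx$ is nondecreasing and $\log I$ is convex in $\log r$. If $I(r)=cr^{2\la}$ for all $r$, then $v$ is $\la$-homogeneous. This is Poon's computation \cite{Po}, whose boundary terms vanish by \eqref{eq:sig}; see \cite[Chapters 6--7]{DGPT}.
\item A nonzero homogeneous solution of degree $\la\in(1,2)$ has $\la=3/2$, and one of degree $2m$ is a caloric polynomial \cite[Propositions 8.5 and 12.2]{DGPT}. By (S1), the only ones of degree at most $1$ are positive constants and $-c|x_n|$, $c>0$. By separation of variables, those of degree $\la>1$ that are independent of $t$ and of $n-2$ directions in $\R^{n-1}$ belong to $\cC_\la$.
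\end{enumerate}

Almost minimality enters only through the next lemma.

\begin{lemma}[Replacement]\label{lem:rep}
If $r$ is small and $u_z$ is defined on $\overline{Q_{2r}}$, there is a solution $v$ in $Q_r$ with $\|u_z-v\|_r\le Cr^\be H(z,2r)$.
\end{lemma}

\begin{proof}
Write $u$ for $u_z$. For $r\le s<s'\le2r$, let $\chi$ be a standard cutoff which equals $1$ on $Q_s$ and vanishes near the parabolic boundary of $Q_{s'}$. The competitor $v=(1-\chi^2)u$ satisfies
$$
|\D v|^2\le(1-\tfrac12\chi^2)|\D u|^2+12u^2|\D\chi|^2,\qquad 2\int\pa_tu\,(u-v)\ge-\int u^2\pa_t(\chi^2).
$$
Hence \eqref{eq:am} gives
$$
\int_{Q_s}|\D u|^2\le4\eta(2r)\int_{Q_{s'}}|\D u|^2+\frac{C}{(s'-s)^2}\int_{Q_{2r}}u^2.
$$
The usual iteration in $s$ yields $r\|\D u\|_r\le C\|u\|_{2r}$.

Next solve $\pa_tv_\e-\Delta v_\e=\e^{-1}v_\e^-\,\de_\Pi$ in $Q_r$, with $v_\e=u$ on the parabolic boundary. Here $\de_\Pi$ is surface measure on $\Pi$. Testing with $v_\e-u$ gives
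$$
\int_{Q_r}\pa_tu\,(v_\e-u)+\D v_\e\cdot\D(v_\e-u)\le-\e^{-1}\int_{Q_r'}(v_\e^-)^2 .
$$
Along a subsequence, $v_\e$ converges to a solution $v$ \cite[Chapter 3]{DGPT}. It is a competitor and satisfies $\int\pa_tu\,(u-v)\ge\int\D v\cdot\D(v-u)$. Inserting this in \eqref{eq:am}, we obtain
$$
\int_{Q_r}|\D(u-v)|^2\le\eta(r)\int_{Q_r}|\D u|^2+|\D v|^2 .
$$
Thus $\|\D(u-v)\|_r\le Cr^\be\|\D u\|_r$, and Poincar\'e's inequality finishes the proof.
\end{proof}

\section{Almgren-type frequency and blowups}
In this section we transfer the convexity in (S3) to almost minimizers, with summable errors.

Fix $z^0\in Q_1'$ and $\Lambda>\ka(z^0)+1$. Choose $R_0>0$ so that $u_z$ is defined on $\overline{Q_{R_0}}$ for all $z\in Q_1'$ near $z^0$. For such $z$ let $\bar u_z=u_z\mathbf 1_{\{|x|<R_0\}}$ and
$$
h(z,r)=|\bar u_z\circ\de_r|_G,\qquad S(z,r)=\sup_{r\le\rho\le R_0}(r/\rho)^\Lambda H(z,\rho).
$$
Summing the Gaussian over dyadic annuli, we find for $r/2\le\rho\le2r$ and $2\le L\le R_0/r$
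\begin{equation}\label{eq:tail}
h(z,\rho)\le CS(z,r),\qquad h(z,r)\le C_LH(z,Lr)+Ce^{-L}S(z,r).
\end{equation}
Put $\gamma=\be/2$.

\begin{lemma}\label{lem:strip}
For small $r$ there is a bounded solution $v$ in $\R^n\times(-16r^2,0]$ with
\begin{equation}\label{eq:strip}
\|u_z-v\|_r+\sup_{r/2\le\rho\le2r}|(\bar u_z-v)\circ\de_\rho|_G\le Cr^\gamma S(z,r).
\end{equation}
Consequently,
\begin{align}
h(z,r)^2&\le h(z,r/2)\,h(z,2r)+Cr^\gamma S(z,r)^2,\label{eq:conv}\\
H(z,r/4)&\le Ch(z,r)+Cr^\gamma S(z,r).\label{eq:Hh}
\end{align}
\end{lemma}

\begin{proof}
Write $S=S(z,r)$, and let $R=r^{1-\sigma}$, where $\sigma(\be+\Lambda+n/2+1)=\be/2$. Lemma~\ref{lem:rep} gives a solution $v'$ in $Q_{2R}$ with
$$
\|u_z-v'\|_{2R}\le CR^\be(R/r)^\Lambda S,\qquad \sup_{Q_{3R/2}}|v'|\le C(R/r)^\Lambda S.
$$
Let $v$ be the bounded solution with initial datum $\chi v'$ at time $-16r^2$, where $\chi(x)$ is a radial cutoff in $B_{3R/2}$ equal to $1$ on $B_R$. By (S2),
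$$
|v-v'|\le Ce^{-cR^2/r^2}(R/r)^\Lambda S\quad\text{in }B_{R/2}\times(-16r^2,0].
$$
The Gaussian integrals of $\bar u_z$ and $v$ over $|x|>R/2$ obey a bound of the same kind. The contribution of $u_z-v'$ to \eqref{eq:strip} is at most $CR^\be(R/r)^{\Lambda+n/2+1}S=Cr^\gamma S$. This proves \eqref{eq:strip}.

The function $|v\circ\de_\rho|_G^2=\int_{1/4}^1I(\rho\sqrt s)\,ds$ is log-convex in $\log\rho$, being an integral of such functions. With \eqref{eq:tail} this gives \eqref{eq:conv}. Since $|v|$ is subcaloric, the heat kernel representation and the Cauchy--Schwarz inequality give $\sup_{Q_{r/4}}|v|\le C|v\circ\de_r|_G$, whence \eqref{eq:Hh}.
\end{proof}

Write $h_j=h(z,2^{-j})$ and $N_j=\log_2(h_{j-1}/h_j)$.

\begin{theorem}[Almgren-type monotonicity]\label{thm:freq}
There are a neighborhood $U$ of $z^0$ in $Q_1'$ and constants $R_1,C_1,C>0$ such that the following holds for $z\in U$ and $r\le R_1$. The function
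$$
N(z,r)=N_j+C_12^{-\gamma j},\qquad 2^{-j-1}<r\le2^{-j},
$$
is nondecreasing in $r$, continuous in $z$, and at most $\Lambda+1$. Moreover $H(z,r)\approx h_j$ for these $r$,
\begin{equation}\label{eq:doub}
H(z,\rho)\le C(\rho/r)^\Lambda H(z,r)\quad\text{for }r\le\rho\le R_0,
\end{equation}
and $N(z,0+)=\lim_{r\to0}\log H(z,r)/\log r=\ka(z)$. In particular $\ka$ is finite and upper semicontinuous on $U$.
\end{theorem}

\begin{proof}
Fix a large $j_0$, and for $j\ge j_0$ let
$$
\sigma_j=\max\Big\{2^{-\Lambda j},\ \max_{j_0\le i\le j}2^{-\Lambda(j-i)}h_i\Big\}.
$$
Apply \eqref{eq:Hh} at the scales $2^{-i}$, $j_0\le i\le j$, and use $2^{-\Lambda(j-i)}S(z,2^{-i})\le S(z,2^{-j})$. This gives
$$
S(z,2^{-j})\le C(j_0)\sigma_j+C2^{-\gamma j_0}S(z,2^{-j}).
$$
So $S(z,2^{-j})\le C\sigma_j$ if $j_0$ is large.

Since $\ka(z^0)<\Lambda-1$, the sequence $2^{(\Lambda-1)j}\sigma_j$ is unbounded at $z^0$, and hence so is $2^{(\Lambda-1)j}h_j$. Choose a large $j_1$ at which the latter is strictly greater than $1$ and than all its previous terms. This remains true for $z$ in a neighborhood $U$ of $z^0$, and implies $h_{j_1}=\sigma_{j_1}$ and $N_{j_1}<\Lambda-1$.

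If $h_j=\sigma_j$, then \eqref{eq:conv} yields
$$
N_{j+1}\le N_j+C2^{-\gamma j}.
$$
If also $N_{j+1}\le\Lambda$, then $h_{j+1}=\sigma_{j+1}$. As $j_1$ is large, induction shows that these statements hold for all $j\ge j_1$. This proves the monotonicity, and $S(z,2^{-j})\le Ch_j$.

By \eqref{eq:tail}, $h_{j+1}\le Ch_j$, so $h_{j+1}\approx h_j$. The second inequality in \eqref{eq:tail}, with a large fixed $L$, gives $h_j\le CH(z,L2^{-j})$. Therefore $H\approx S\approx h_j$ at scale $2^{-j}$. The remaining assertions follow.
\end{proof}

We say that $z\in U$ is \emph{$(\la,\e)$-pinched} on an interval $J$ if $J\subset(0,\min\{\e,R_1\})$ and $|N(z,r)-\la|\le\e$ for $r\in J$.

\begin{lemma}[Blowups]\label{lem:blow}
Let $z_k\in U$ and $r_k\to0$. Along a subsequence,
$$
u_k=u_{z_k}\circ\de_{r_k}/H(z_k,r_k)
$$
converges in $L^2(Q_R)$, for every $R$, to an ancient solution $v$ of polynomial growth with $\|v\|_1=1$. It does not vanish identically on any set $\{t<-T\}$. If $z_k$ is $(\la,1/k)$-pinched on $(r_k/k,kr_k)$, then $v$ is $\la$-homogeneous.
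\end{lemma}

\begin{proof}
The convergence follows from \eqref{eq:doub}, Lemma~\ref{lem:rep} and (S1). By \eqref{eq:doub} the Gaussian tails are uniformly small. Hence $h(z_k,\rho r_k)/H(z_k,r_k)\to|v\circ\de_\rho|_G$ locally uniformly in $\rho>0$, and the limit is positive because $h\approx H$.

In the pinched case $|v\circ\de_\rho|_G=c\rho^\la$ along a two-sided geometric progression, so $I(\rho)\approx\rho^{2\la}$ for all $\rho$. A convex function on $\R$ at bounded distance from an affine function is affine, and (S3) applies.
\end{proof}

\begin{lemma}[Minimal frequency]\label{lem:min}
If $z\in\Ga\cap U$, then $\ka(z)=3/2$ or $\ka(z)\ge2$.
\end{lemma}

\begin{proof}
Since $u(z)=0$ and $u$ is H\"older continuous, $\ka(z)>0$. By Lemma~\ref{lem:blow} and (S4), it remains to exclude $\ka(z)=1$.

In that case take $z_k\to z$ in $\Pi$ with $u(z_k)>0$, so that $\ka(z_k)=0$. Let $r_k$ be the largest dyadic scale with $N(z_k,r_k)<1/2$. Then $r_k\to0$, by the continuity of $N(\cdot,r)$. For the limit $v$ in Lemma~\ref{lem:blow}, the number
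$$
\log_2\big(|v\circ\de_{2^{i+1}}|_G/|v\circ\de_{2^i}|_G\big)
$$
lies in $[1/2,1]$ for $i\ge1$, and is at most $1/2$ for $i=0$. By (S1) and (S3), a blow-down of $v$ is homogeneous of degree in $[1/2,1]$, so it equals $-c|x_n|$. The convergence of gradients forces $\pa_nv<0$, and hence $v=0$, on all of $\Pi$. Odd reflection and Liouville's theorem give $v=-c'|x_n|$, which contradicts the bound for $i=0$.
\end{proof}

From now on we work in $\cU=\Ga\cap U$; countably many such sets cover $\Ga_*$. Constants may depend on $u$, $U$ and $\la$. Since $N\ge3/2$ on $\cU$,
\begin{equation}\label{eq:low}
H(z,\rho r)\le C\rho^{3/2}H(z,r)\quad\text{for }z\in\cU,\ \rho\le1,\ r\le R_1.
\end{equation}

\section{The excess and its three phases}
Fix $\la\ge3/2$. This section studies the \emph{excess}
$$
e(z,r)=\dist_r(u_z,\cC_\la)/H(z,r)\in[0,1],
$$
which is continuous in $r$. For $\la\notin\cL$ it is identically $1$. Let $\vp_{z,r}\in\cC_\la$ attain the distance. By \eqref{eq:doub}, for $r/2\le\rho\le r$,
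\begin{equation}\label{eq:step}
e(z,\rho)\le Ce(z,r),\qquad\|\vp_{z,r}-\vp_{z,\rho}\|_r\le Ce(z,r)H(z,r).
\end{equation}

Let $\vp\in\cC_\la\setminus\{0\}$, in coordinates where $\nu=e_1$. Near $\vp$, the set $\cC_\la$ is a $C^1$ submanifold of $L^2(Q_\rho)$ with tangent space
$$
\cT=\operatorname{span}\{\vp,\ x_2\pa_1\vp,\dots,x_{n-1}\pa_1\vp\}.
$$
Therefore, if $\vp_k\to\vp$ in $\cC_\la$, $\omega_k\to0$, and $(f_k-\vp_k)/\omega_k\to W$ in $L^2(Q_\rho)$, then
\begin{equation}\label{eq:tan}
\dist_\rho(f_k,\cC_\la)/\omega_k\to\dist_\rho(W,\cT).
\end{equation}

Call $\{x_1=x_n=0\}$ the \emph{edge}. A \emph{Jacobi field} at $\vp$ is an even, locally bounded function on $\R^n\times(-\infty,0]$ of polynomial growth, which is caloric outside $\Pi\cap\{\vp=0\}$ and vanishes continuously on that set away from the edge. The function $\pa_1\vp$ and the elements of $\cT$ are examples.

\begin{lemma}\label{lem:jac}
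A Jacobi field $w$ is a polynomial in $(x'',t)$, and a finite sum of homogeneous Jacobi fields $w_\mu$ of degrees $\mu\in\la+\mathbb Z$. If it is $\la$-homogeneous and independent of $(x'',t)$, it is a multiple of $\vp$. With constants independent of $\rho>0$,
\begin{equation}\label{eq:modes}
\dist_\rho(w,\cT)\approx\rho^\la\dist_1(w_\la,\cT)+\sum_{\mu\ne\la}\rho^\mu\|w_\mu\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Write $x_1+ix_n=se^{i\vartheta}$, $0<\vartheta<\pi$. Expand $w$ in the functions $\cos l\vartheta$, or $\sin l\vartheta$ if $\la$ is odd, where $0\le l\in\la+\mathbb Z$. These are the angular eigenfunctions for the boundary conditions of $w$.

If $a_l(s,x'',t)$ is a coefficient, then $s^{-l}a_l$ is caloric in $\R^{2l+2}\times\R^{n-2}$ away from $\{s=0\}$, with $s$ the radius in the first factor. Note that $2l+2$ is an integer. This function is locally $O(s^{-l})$, so the singularity is removable. If $w$ grows at most like $R^q$, the average of $|s^{-l}a_l|$ on cylinders of radius $R$ is $O(R^{q-l})$. Hence $s^{-l}a_l$ is a polynomial in $(s^2,x'',t)$, and vanishes for $l>q$. If it is independent of $(x'',t)$, it is radial and harmonic, hence constant.

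This proves the first two assertions. The last one follows by scaling and equivalence of norms in finite dimensions.
\end{proof}

\begin{lemma}[Linearization]\label{lem:lin}
Let $z_k\in\cU$ be $(\la,1/k)$-pinched on $(r_k/k,kr_k)$, and let $u_k\to\vp\in\cC_\la$ as in Lemma~\ref{lem:blow}. Suppose that $\e_k=e(z_k,r_k)$ satisfies
$$
\e_k\ge kr_k^\be,\qquad e(z_k,\rho r_k)\le C\rho^\be\e_k\quad\text{for }1\le\rho<k.
$$
Let $\vp_k\in\cC_\la$ be closest to $u_k$ in $L^2(Q_1)$. Then, along a subsequence, $(u_k-\vp_k)/\e_k$ converges in every $L^2(Q_R)$ to a Jacobi field $w\notin\cT$, and
\begin{equation}\label{eq:lim}
\dist_\rho(w,\cT)=\rho^\la\lim_{k\to\infty}e(z_k,\rho r_k)/\e_k\quad\text{for all }\rho>0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\e_k\to0$ and $\|u_k\|_R\to R^\la$. Summing \eqref{eq:step} over dyadic scales gives $\|u_k-\vp_k\|_R\le CR^{\la+\be}\e_k$ for fixed $R\ge1$ and large $k$. Lemma~\ref{lem:rep} provides solutions $v_k$ in $Q_R$ with $\|u_k-v_k\|_R\le C_Rr_k^\be=o(\e_k)$. By (S2), $(v_k-\vp_k)/\e_k$ is bounded by $CR^{\la+\be}$ in $Q_{R/2}$.

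At a point of $\Pi$ off the edge, either $\vp>0$ or $\pa_n\vp<0$. By (S1), for large $k$ the functions $v_k$ and $\vp_k$ are both caloric near this point in the first case, and both vanish on $\Pi$ near it in the second. So the quotients converge locally uniformly off the edge, and hence in $L^2$, to a Jacobi field. Finally \eqref{eq:tan} gives \eqref{eq:lim}, and in particular $\dist_1(w,\cT)=1$.
\end{proof}

\begin{lemma}[Maximum principle for the excess]\label{lem:max}
There is $L\ge2$ such that, if $z\in\cU$ is $(\la,1/L)$-pinched on $(r/L,Lr)$ and $b=\pm\be$, then
$$
r^be(z,r)\le\tfrac12\sup_{r/L\le\rho\le Lr}\rho^be(z,\rho)+Lr^{b+\be}.
$$
\end{lemma}

\begin{proof}
Suppose this fails for $L=k$ at $(z_k,r_k)$, with the same $b$ along a subsequence. Then $\e_k=e(z_k,r_k)>kr_k^\be$, and $e(z_k,\rho r_k)\le2\rho^{-b}\e_k$ for $1/k\le\rho\le k$.

The limit $v$ in Lemma~\ref{lem:blow} is $\la$-homogeneous, so $e(z_k,\rho r_k)\to d=\dist_1(v,\cC_\la)$ for every $\rho$. Thus $d\le2\rho^{-b}d$ for all $\rho$, and $v\in\cC_\la$. Lemma~\ref{lem:lin} gives a Jacobi field $w\notin\cT$ with $\dist_\rho(w,\cT)\le2\rho^{\la-b}$ for all $\rho>0$. Since $\la-b\notin\la+\mathbb Z$, this contradicts \eqref{eq:modes}.
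\end{proof}

It follows that, on a compact interval $[a,c]$ in the closure of a $(\la,1/L)$-pinched interval, with $a>0$,
\begin{equation}\label{eq:mp}
\begin{gathered}
\text{the maximum of $r^be(z,r)$ is attained where $r\le La$ or $r\ge c/L$,}\\
\text{or is at most }2Lc^{b+\be}.
\end{gathered}
\end{equation}

\begin{definition}
Let $C_0\ge1$ be the constant fixed in the next lemma. A scale $r$ is \emph{$(\la,M)$-neutral} for $z$ if $z$ is $(\la,1/M)$-pinched on $(r/M,Mr)$, $e(z,r)\ge Mr^\be$, and
$$
e(z,\rho r)\le C_0\max\{\rho,1/\rho\}^\be e(z,r)\quad\text{for }1/M<\rho<M.
$$
\end{definition}

\begin{lemma}[Three phases]\label{lem:phase}
There is $C_0$ such that for every $M\ge L$ there is $C_M$ with the following property. If $z\in\cU$ is $(\la,1/M)$-pinched on $(r_-,r_+)$, where $r_-\ge0$, then there are $r_-\le s_2\le s_1\le r_+$ such that
\begin{enumerate}[label=\textup{(\Roman*)}]
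\item $e(z,r)\le C_M(r/r_+)^\be$ for $s_1<r<r_+$;
\item every $r\in(s_2,s_1)$ with $r>Mr_-$ is $(\la,M)$-neutral for $z$;
\item $e(z,r)\le C_0(r_-/r)^\be$ for $r_-<r<s_2$.
\end{enumerate}
If $r_-=0$, then $s_2=0$.
\end{lemma}

\begin{proof}
Write $e(r)=e(z,r)$, $g(r)=(r_+/r)^\be e(r)$ and $f(r)=r^\be e(r)$. Constants $C$ below do not depend on $M$. Let $C_M>2M$ be large, and let $s_1$ be the infimum of the $s>r_-$ such that $g\le C_M$ on $[s,r_+]$. Then (I) holds. If $s_1=r_-$ there is nothing more to prove. Otherwise $g(s_1)=C_M$, and $s_1\le r_+/M$ because $e\le1$.

Let $Lr_-<r<s_1$. The maximum of $g$ on $[r/L,r_+]$ is at least $C_M>2L$, while $g\le L^\be$ on $[r_+/L,r_+]$. By \eqref{eq:mp} with $b=-\be$, it is attained in $[r/L,r]$, where $g\le Cg(r)$ by \eqref{eq:step}. Taking $C_M\ge CM$, we obtain
\begin{equation}\label{eq:up}
e(r)\ge Mr^\be,\qquad e(\rho)\le C(\rho/r)^\be e(r)\quad\text{for }r\le\rho\le r_+.
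\end{equation}
Now apply \eqref{eq:mp} with $b=\be$ on $[a,r]$, and let $a\downarrow r_-$. Using $e\le1$, \eqref{eq:step} and $r^{2\be}\le f(r)$, we get
\begin{equation}\label{eq:down}
\sup_{(r_-,r]}f\le C\big(r_-^\be+f(r)\big).
\end{equation}
Let $s_2$ be the supremum of the $r\in(Lr_-,s_1)$ with $f(r)\le r_-^\be$, or $s_2=r_-$ if there are none. Then \eqref{eq:down} gives (III). For $r$ as in (II) we have $f(r)>r_-^\be$, so \eqref{eq:up} and \eqref{eq:down} show that $r$ is neutral.
\end{proof}

Points that share a neutral scale look at most $(n-1)$-dimensional at that scale.

\begin{lemma}\label{lem:thin}
There is $C_2$, depending only on $n$ and the ellipticity of $A$, such that for every $0<\theta<1$ there is $M=M(\la,\theta)\ge L$ with the following property. If $E\subset\cU$, $\diam E\le2r$, and $r$ is $(\la,M)$-neutral for every point of $E$, then $E$ is covered by $C_2\theta^{1-n}$ balls of radius $\theta r$.
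\end{lemma}

\begin{proof}
\emph{Step 1.} If not, then for $M=k$ there are scales $r_k$ and $\theta r_k$-separated sets $E_k$ as in the statement, of a fixed cardinality greater than $C_2\theta^{1-n}$. Let $z_k$ be a point of $E_k$ with the largest time coordinate, and let $u_k\to v$ as in Lemma~\ref{lem:blow}. By \eqref{eq:two}, the points $\tz_k\in E_k$ correspond to points $\zeta_k$, which we may assume converge to points $\zeta=(\xi,\tau)$ with $\tau\le0$. These limits are bounded and $c\theta$-separated. We get a contradiction, for a suitable $C_2$, by showing that they all lie in one set
\begin{equation}\label{eq:planes}
V\times\{0\}\ \text{ with }\dim V\le n-1,\qquad\text{or}\qquad V\times\R\ \text{ with }\dim V\le n-3,
\end{equation}
where $V$ is a linear subspace of $\R^{n-1}$.

The function $v$ is $\la$-homogeneous. By Lemma~\ref{lem:blow} at $\tz_k$, so is $v(\zeta+\cdot)$. Rescaling the latter by $\de_R$ and letting $R\to\infty$ gives $v(\zeta+\cdot)=v$. Hence $v(\de_s\zeta+\cdot)=v$ for all $s>0$. Differentiating at $s=0$, we find $\xi\cdot\D v=0$ and then $\tau\pa_tv=0$. If $v\notin\cC_\la$, then (S4) gives \eqref{eq:planes} with $V=\{\xi:\xi\cdot\D v=0\}$.

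\emph{Step 2.} Suppose that $v=\vp\in\cC_\la$, with $\nu=e_1$. Then $\xi_1=0$ for each limit point. Lemma~\ref{lem:lin} gives a Jacobi field $w\notin\cT$ with $\dist_\rho(w,\cT)\le C_0\rho^\la\max\{\rho,1/\rho\}^\be$. As $\be<1$, \eqref{eq:modes} shows that $w$ is $\la$-homogeneous.

Fix one sequence $\tz_k$, and let $f_k=u_k(\zeta_k+B_k\cdot)$, a multiple of $u_{\tz_k}\circ\de_{r_k}$. Let $\nu_k\to e_1$ be the direction of $\vp_k$, and put $y_k=\nu_k\cdot\xi_k\to0$ and $\omega_k=\e_k+|y_k|$. Since $B_k=I+O(r_k^\be)=I+o(\e_k)$, along a subsequence
$$
(f_k-\vp_k)/\omega_k\to W=a\,\pa_1\vp+b\,w(\zeta+\cdot)\quad\text{in }L^2(Q_1),\qquad|a|+b=1.
$$
In particular $e(\tz_k,r_k)\le C\omega_k$. Neutrality at $\tz_k$ and \eqref{eq:tan} give $\dist_\rho(W,\cT)\le C\rho^{\la-\be}$ for $\rho\le1$. By \eqref{eq:modes}, the components of $W$ of degrees $\la-1$ and $\la-2$ vanish:
$$
a\,\pa_1\vp+b\,\xi\cdot\D w=0,\qquad b\big(\tfrac12(\xi\cdot\D)^2w+\tau\pa_tw\big)=0.
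$$
Thus $b\neq0$, and $\xi$ belongs to
$$
V=\{\xi\in\R^{n-1}:\xi_1=0,\ \xi\cdot\D w\in\R\,\pa_1\vp\}.
$$
Then $(\xi\cdot\D)^2w=0$, so $\tau\pa_tw=0$.

If $\pa_tw\not\equiv0$, all limit points lie in $V\times\{0\}$. If $\pa_tw\equiv0$ and $\dim V=n-2$, then $w$ is the sum of $(c\cdot x'')\pa_1\vp$ and a $\la$-homogeneous Jacobi field independent of $(x'',t)$. By Lemma~\ref{lem:jac} this means $w\in\cT$, which is false. So \eqref{eq:planes} holds in every case.
\end{proof}

Iterating the lemma gives the following. If $\diam E\le R$ and all scales in $(s,R)$ are $(\la,M(\la,\theta))$-neutral for all points of $E$, then
\begin{equation}\label{eq:thin}
\text{$E$ is covered by $C_\theta(R/s)^{n-1+\e(\theta)}$ balls of radius $s$,}\qquad\e(\theta)=\frac{\log C_2}{\log(1/\theta)}.
\end{equation}

\section{Minkowski content of the free boundary}
We now divide the scales at each point into boundedly many intervals, on each of which the free boundary obeys an $n$-dimensional packing estimate.

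For a unit vector $\nu\in\R^{n-1}$, a scale $r$ is \emph{$\nu$-flat} for $z=(x,t)\in\cU$ if
$$
|\nu\cdot(\tilde x-x)|\le r/100\quad\text{for all }\tz=(\tilde x,\tilde t)\in\cU\text{ with }\|\tz-z\|\le r.
$$
The \emph{normal} at $z$ of a nonzero function $c\,\vp_\la(x'\cdot\nu_0,x_n)$ is $\pm T_z^{-1}\nu_0/|T_z^{-1}\nu_0|$.

\begin{lemma}\label{lem:flat}
For $\la\in\cL$ there is $\e_\la>0$ with the following property. Suppose $z\in\cU$ is $(\la,\e_\la)$-pinched on $(\e_\la r,r/\e_\la)$, $e(z,r)\le\e_\la$, and the normal of $\vp_{z,r}$ is within $\e_\la$ of $\nu$. Then $r$ is $\nu$-flat for $z$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $z_k,\tz_k,r_k$ with $\e_\la=1/k$. Lemma~\ref{lem:blow} gives a limit $\vp\in\cC_\la$ at $z_k$ and a limit $\tilde v$ at $\tz_k$. The points $\zeta_k$ of \eqref{eq:two} converge to a point $(\xi,\tau)\in\Pi$ off the edge of $\vp$.

Neither limit vanishes in the far past, so \eqref{eq:two} gives $\tilde v=c\,\vp(\xi+\cdot)$ for $t<-1$, with $0<c<\infty$. By (S2) this holds for all $t\le0$. But \eqref{eq:low} gives $\|\tilde v\|_\rho\le C\rho^{3/2}$ for $\rho\le1$, whereas $\vp(\xi)>0$ or $\pa_n\vp(\xi)<0$.
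\end{proof}

Fix $\theta_0$ with $\e(\theta_0)\le1/2$.

\begin{proposition}\label{prop:types}
There are $R_2>0$, constants $J,\Theta$, and finitely many $\la$'s and $\nu$'s, such that for every $z\in\cU$ the interval $(0,R_2)$ is, up to endpoints, a union of at most $J$ disjoint open intervals, each of one of the following types:
\begin{enumerate}[label=$\circ$]
\item \emph{short:} the ratio of its endpoints is at most $\Theta$;
\item \emph{type $\la$:} all its scales are $(\la,M(\la,\theta_0))$-neutral for $z$;
\item \emph{type $\nu$:} all its scales are $\nu$-flat for $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\e_\la=1/2$ for $\la\notin\cL$, and $M_\la=\max\{M(\la,\theta_0),1/\e_\la\}$. Cover $[3/2,\Lambda+1]$ by finitely many intervals $(\la-1/M_\la,\la+1/M_\la)$, and take $R_2$ smaller than $R_1$ and the corresponding numbers $1/M_\la$. Since $N(z,\cdot)$ is monotone, $(0,R_2)$ splits into boundedly many intervals $(r_-,r_+)$, on each of which $z$ is $(\la,1/M_\la)$-pinched for one of these $\la$.

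From each such interval remove the short pieces $r<\Theta r_-$ and $r>r_+/\Theta$, and divide the rest according to Lemma~\ref{lem:phase}. For large $\Theta$, phase (II) is of type $\la$. In each of the phases (I) and (III), the excess and its sum over dyadic scales are at most $C\Theta^{-\be}$. For $\la\notin\cL$ these phases are therefore empty. For $\la\in\cL$, \eqref{eq:step} shows that the normal of $\vp_{z,r}$ varies by at most $C\Theta^{-\be}$ in each of them. By Lemma~\ref{lem:flat}, each is of type $\nu$ for some $\nu$ in a fixed finite net of the sphere.
\end{proof}

The endpoints of these intervals depend on $z$ in an uncontrolled way. The next lemma deals with this.

\begin{lemma}\label{lem:cover}
Let $F\subset\cU$ be finite with $\diam F\le R$, and let $s:F\to(0,R]$. Suppose that the intervals $(s(z),R)$, $z\in F$, are all of the same type, empty intervals being allowed. Then there are a partition $F=\bigcup_iF_i$ and numbers $\rho_i$ with
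$$
\diam F_i\le\rho_i\le\min_{F_i}s,\qquad\rho_i\ge\tfrac12\min_Fs,\qquad\sum_i\rho_i^n\le CR^n.
$$
\end{lemma}

\begin{proof}
The function $\hat s(z)=\min_{\tz\in F}(s(\tz)+\|z-\tz\|)$ is $1$-Lipschitz, and $\min_Fs\le\hat s\le s$. Choose a maximal set of points $z_i\in F$ such that, with $\hat s_i=\hat s(z_i)$,
$$
\|z_i-z_j\|\ge(\hat s_i+\hat s_j)/20\quad\text{for }i\ne j.
$$
Every $z\in F$ lies within $\hat s_i/9$ of some $z_i$. Assign it to $F_i$, and put $\rho_i=\hat s_i/2$. The first two conclusions follow. For the third, choose $\tz_i\in F$ with $s(\tz_i)+\|z_i-\tz_i\|=\hat s_i$.

For short intervals, $\hat s_i\ge R/\Theta$, so there are boundedly many $z_i$.

For type $\la$, consider the indices with $2^{-j-1}R<\hat s_i\le2^{-j}R$. By \eqref{eq:thin}, their points $\tz_i$ are covered by $C2^{j(n-1/2)}$ balls of radius $2^{-j}R$. By separation, each ball accounts for boundedly many indices. Hence $\sum_i\rho_i^n\le CR^n\sum_j2^{-j/2}$.

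For type $\nu$, split the $z_i$ into boundedly many groups of diameter less than $R/21$. Let $z_i\ne z_j$ be in one group, and put $d=\|z_i-z_j\|\ge\hat s_i/20$. Both points lie within $21d$ of $\tz_i$, and $s(\tz_i)<21d<R$. So $21d$ is $\nu$-flat for $\tz_i$, and $|\nu\cdot(x_i-x_j)|\le d/2$. The projections of $z_i$ and $z_j$ to $\nu^\perp\times\R\subset\Pi$ are thus at distance at least $d/2$. The open balls of radii $\hat s_i/40$ about the projections are therefore disjoint. Since $\nu^\perp\times\R$ has dimension $n$, comparing volumes gives the estimate.
\end{proof}

\begin{theorem}\label{thm:mink}
For $0<r<R_2$, every $r$-separated subset of $\cU$ has at most $Cr^{-n}$ points.
\end{theorem}

\begin{proof}
Let $F$ be such a set, with mutual distances greater than $r$. After dividing $F$ into boundedly many parts, we may assume that $\diam F\le R_2$ and that all its points have the same sequence of types in Proposition~\ref{prop:types}. Let
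$$
R_2=s_0(z)\ge s_1(z)\ge\dots\ge s_l(z)=r,\qquad l\le J,
$$
be the endpoints of the intervals, with those below $r$ replaced by $r$.

We claim that for each $j\le l$ there is a partition of $F$ with
$$
\diam F_i\le\rho_i\le\min_{F_i}s_j,\qquad\rho_i\ge2^{-j}r,\qquad\sum_i\rho_i^n\le C^jR_2^n.
$$
This is trivial for $j=0$. To pass to $j+1$, apply Lemma~\ref{lem:cover} to each $F_i$, with $R=\rho_i$ and $s=\min\{s_{j+1},\rho_i\}$. For $j=l$ we have $\rho_i\le r$, so each $F_i$ is a single point. Thus $\#F\le(2^nC)^l(R_2/r)^n$.
\end{proof}

\section{Regularity of the top stratum}
The same phases, followed down to scale zero, give Theorem~\ref{C}.

\begin{theorem}\label{thm:dim}
The set $\cU\setminus\Gt$ has Hausdorff dimension at most $n-1$.
\end{theorem}

\begin{proof}
Fix $\theta$, and let $z\in\cU\setminus\Gt$. Suppose first that $\la=\ka(z)\in\cL$. Apply Lemma~\ref{lem:phase} with $M=M(\la,\theta)$ and $r_-=0$. If $s_1=0$, then $e(z,r)\le Cr^\be$, and \eqref{eq:step} gives
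$$
\|\vp_{z,r}-\vp_{z,\rho}\|_1\le Cr^\be\|\vp_{z,r}\|_1\quad\text{for }r/2\le\rho\le r\text{ and small }r.
$$
Hence $\vp_{z,r}$ converges to a nonzero element of $\cC_\la$ at the rate $r^\be$, and $z\in\Gt$. This is excluded, so $s_1>0$, and all small scales are $(\la,M(\la,\theta))$-neutral for $z$.

For the other frequencies, cover $[3/2,\infty)\setminus\cL$ by countably many intervals centered at numbers $\la\notin\cL$, with radii $1/M(\la,\theta)$. If $\ka(z)$ lies in one of them, the same conclusion holds for its center $\la$, because the excess is then identically $1$.

So $\cU\setminus\Gt$ is a countable union of sets, on each of which all scales below a common one are $(\la,M(\la,\theta))$-neutral for a common $\la$. By \eqref{eq:thin}, its dimension is at most $n-1+\e(\theta)$. Let $\theta\to0$.
\end{proof}

\begin{theorem}\label{thm:graphs}
The set $\cU\cap\Gt$ is contained in countably many $\al$-graphs.
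\end{theorem}

\begin{proof}
It is a countable union of sets $E$ of small diameter on which $\la$ is fixed and, for some $k$,
$$
1/k\le\|\vp_z\|_1\le k,\qquad\|u_z-\vp_z\|_r\le kr^{\la+\be}\quad\text{for }r\le1/k.
$$
We may also assume that the normals $\nu_z$ of $\vp_z$, with a suitable choice of sign, are all within $1/10$ of $e_1$.

Let $z,\tz\in E$, with $\tilde t\le t$ and $d=\|z-\tz\|$. By \eqref{eq:two} with $r=d$, the two expansions give
$$
\|\vp_z(\zeta+\cdot)-\vp_{\tz}\|_1\le Cd^\be.
$$
The map $(c,\nu,y)\mapsto c\,\vp_\la(x'\cdot\nu+y,x_n)\in L^2(Q_1)$ is an immersion at $y=0$. Its value lies in $\cC_\la$ only when $y=0$, and then determines $c$ and $\pm\nu$. By compactness and the H\"older continuity of $T_z$,
$$
|\nu_z-\nu_{\tz}|\le Cd^\be,\qquad|\nu_z\cdot(\tilde x-x)|\le Cd^{1+\be}.
$$
These inequalities then also hold with $z$ and $\tz$ exchanged.

Hence $E$ is a graph $x_1=g(x'',t)$ over its projection, and the projection distorts distances by a bounded factor. Let $\ell_z(x'')$ be the affine function whose graph is the hyperplane through $x$ normal to $\nu_z$. Then
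$$
|g(\tilde x'',\tilde t)-\ell_z(\tilde x'')|\le Cd^{1+\be},\qquad|\D\ell_z-\D\ell_{\tz}|\le Cd^\be.
$$
These are Whitney's compatibility conditions of order $1+\be$. Patch the $\ell_z$ with a parabolic Whitney partition of unity, as in \cite[Appendix B]{DGPT}. The resulting extension of $g$ satisfies $|D^2g|+|\pa_tg|\le C\varrho^{\be-1}$, where $\varrho$ is the distance to the projection of $E$. After a cutoff, it belongs to $H^{1+\be,(1+\be)/2}$.
\end{proof}

\section{The singular set}\label{sec:sing}
In this section we prove Theorem~\ref{E}. Let $\la=2m$ and $\Sigma=\Sigma_{2m}\cap U$. Let $\mathcal P$ be the set of even, $\la$-homogeneous caloric polynomials that are nonnegative on $\Pi$. For $z\in\Sigma$ put
$$
\hat u_j=2^{\la j}\,\bar u_z\circ\de_{2^{-j}},\qquad b_j=|\hat u_j|_G=2^{\la j}h_j.
$$

\begin{lemma}[Monneau-type inequality]\label{lem:mon}
For $z\in\Sigma$, $p\in\mathcal P$ and $i\ge j\ge j_1$,
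\begin{gather}
b_i\le(1+C2^{-\gamma j})b_j,\qquad\langle\hat u_i,p\rangle_G\ge\langle\hat u_j,p\rangle_G-C2^{-\gamma j}b_j|p|_G,\label{eq:mon1}\\
|\hat u_i-p|_G^2\le|\hat u_j-p|_G^2+C2^{-\gamma j}(1+|p|_G).\label{eq:mon2}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from $N(z,\cdot)\ge\la$. In particular $b_j$ is bounded, uniformly on $\Sigma$.

The function $(-t)^{-\la}pG$ solves the adjoint heat equation and is nonnegative on $\Pi$. For a solution $v$, the measure $\pa_tv-\Delta v$ is nonnegative and supported on $\Pi$. So, for bounded $v$, the integral $(-t)^{-\la}\int vpG\,dx$ is nondecreasing in $t$. Thus $\langle\rho^{-\la}v\circ\de_\rho,p\rangle_G$ is nonincreasing in $\rho$. By \eqref{eq:strip} and $S(z,2^{-j})\le Ch_j$,
$$
\langle\hat u_{j+1},p\rangle_G\ge\langle\hat u_j,p\rangle_G-C2^{-\gamma j}b_j|p|_G.
$$
Summation gives \eqref{eq:mon1}, and expanding the square gives \eqref{eq:mon2}.
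\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
\emph{Step 1: uniqueness.} By Lemma~\ref{lem:blow} and (S4), every subsequence of $\hat u_j/b_j$ has a further subsequence converging in $|\cdot|_G$ to a unit element of $\mathcal P$. So for some large $j$ there is a unit $p\in\mathcal P$ with $\langle\hat u_j,p\rangle_G\ge b_j/2$. By \eqref{eq:mon1}, $b_i\ge b_j/4$ for all $i\ge j$. Hence a subsequence of $\hat u_i$ converges to some $p_z\in\mathcal P\setminus\{0\}$, and by \eqref{eq:mon2} the whole sequence does.

For fixed $j$, the function $\hat u_j$ depends continuously on $z$. Applying \eqref{eq:mon2} with $p=p_z$ at nearby points of $\Sigma$, we see that $p_z$ is continuous and that the convergence is uniform on compact subsets of $\Sigma$. By the compactness in Lemma~\ref{lem:blow}, it follows that $\|u_z-p_z\|_r=o(r^\la)$ uniformly on such subsets.

\emph{Step 2: covering.} Let $z\in U$ be a limit of points of $\Sigma$ at which $|p_{\tz}|_G\ge1/k$. Upper semicontinuity gives $\ka(z)\ge\la$. By \eqref{eq:mon1} and continuity, $b_j\ge c/k$ at $z$ for all $j$, so $z\in\Sigma$. Hence $\Sigma$ is a countable union of compact sets $E$.

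Put $P_z(x,t)=p_z(T_z^{-1}x,t)$. For $z,\tz\in E$ with $\tilde t\le t$ and $d=\|z-\tz\|$, Step 1 gives $\|P_z(\tz-z+\cdot)-P_{\tz}\|_d=o(d^\la)$ uniformly. The parabolic Whitney extension theorem \cite[Appendix B]{DGPT} provides $F\in C^{2m,m}$ whose Taylor polynomial at each $z\in E$ is $P_z$.

Let $\mathcal D$ range over the derivatives in $(x',t)$ of parabolic order $2m-1$. Each $\mathcal DF$ vanishes on $E$ and has a continuous spatial gradient. An even caloric polynomial that vanishes on $\Pi$ is zero. So, at $z\in E\cap\Sigma^d_{2m}$, the vectors $\D_{x'}\mathcal DF(z)$ span a space of dimension $n-1-d$. For $d\le n-2$, the implicit function theorem in $x'$ gives the asserted graph near $z$. For $d=n-1$, the polynomial $P_z$ depends only on $(x_n,t)$, so $\pa_t^mF(z)\ne0$. We then apply the implicit function theorem in $t$ to the $C^1$ function $\pa_t^{m-1}F$, which vanishes on $E$.
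\end{proof}

\appendix
\section{Examples of almost minimizers}
Both examples use the following observation. Suppose that every competitor $v$ for $u$ in $Q_r$ satisfies
\begin{equation}\label{eq:crit}
\int_{Q_r}\pa_tu\,(u-v)+\D u\cdot\D(u-v)\le Cr^\be\|\D u\|_{L^2(Q_r)}\|\D(u-v)\|_{L^2(Q_r)}.
\end{equation}
Since $2\D u\cdot\D(u-v)=|\D u|^2-|\D v|^2+|\D(u-v)|^2$, Young's inequality gives \eqref{eq:am} with $\eta(r)=C^2r^\al$.

\begin{example}\label{ex:var}
Let $A\in H^{\be,\be/2}(Q_1)$ be symmetric, uniformly elliptic, and invariant under the reflection in $\Pi$. Let $u\in W^{1,1}_2(Q_1)$ be an even, locally H\"older continuous solution of the Signorini variational inequality for $\pa_t-\operatorname{div}(A\D\,\cdot)$. Then $u$ is an almost minimizer.
\end{example}

\begin{proof}
Invariance makes $e_n$ an eigenvector of $A$ on $\Pi$. The function $u_z$ solves a variational inequality whose matrix differs from $I$ by $O(r^\be)$ in $Q_r$. This gives \eqref{eq:crit} for $u_z$.
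\end{proof}

\begin{example}\label{ex:graph}
Let $\la=2m$ or $\la=2m+3/2$, with $m\ge1$, and let $\mathcal G=\{x_1=g(x'',t),\ x_n=0\}$ be an $\al$-graph through the origin. Then near the origin $\mathcal G$ is the free boundary of an almost minimizer with $A=I$, for which $\Ga=\Gt$ and $\ka\equiv\la$ on $\Ga$.
\end{example}

\begin{proof}
For $z=(x_0,t_0)\in\mathcal G$, let $\nu_z$ be the spatial unit normal with $\nu_z\cdot e_1>0$, and put $\psi_z(x)=\vp_\la((x'-x_0')\cdot\nu_z,x_n)$. Let $d$ be the parabolic distance to $\mathcal G$. Take a parabolic Whitney partition of unity $\{\chi_j\}$ of the complement of $\mathcal G$, symmetrized in $x_n$, and points $z_j\in\mathcal G$ nearest to the supports. Set
$$
u=\sum_j\chi_j\psi_{z_j}\ \text{ off }\mathcal G,\qquad u=0\ \text{ on }\mathcal G.
$$

We work where $d$ is small. On the support of $\chi_j$, the distance to the edge of $\psi_{z_j}$ is comparable to $d$, and on overlapping supports
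$$
|\psi_{z_j}-\psi_{z_k}|+d\,|\D(\psi_{z_j}-\psi_{z_k})|\le Cd^{\la+\be}.
$$
Therefore, off $\Pi$,
$$
|\D u|\approx d^{\la-1},\qquad|\pa_tu|+|f|\le Cd^{\la-2+\be},\qquad\text{where }f=\pa_tu-\Delta u.
$$
On $\Pi\cap\operatorname{supp}\chi_j$, the first argument of $\psi_{z_j}$ has the sign of $x_1-g$, and $\pa_n\chi_j=0$. So $u$ satisfies the boundary conditions in \eqref{eq:sig}, and its free boundary is $\mathcal G$. Also $|u-\psi_z|\le C\|\cdot-z\|^{\la+\be}$ for $z\in\mathcal G$.

Consider a small cylinder $z+Q_r$, and let $D=\max\{r,d(z)\}$. There $|f|\le CD^{\la-2+\be}$, while the average of $|\D u|^2$ is at least $cD^{2\la-2}$. Hence $\|f\|_{L^2}\le Cr^{\be-1}\|\D u\|_{L^2}$ on this cylinder. By the boundary conditions, the left-hand side of \eqref{eq:crit} is at most $\int f(u-v)$, and Poincar\'e's inequality gives \eqref{eq:crit}.
\end{proof}

\end{document}
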